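\documentclass[12pt,a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{repfact}{Theorem \ref*{thmfact}}
\newtheorem*{repmain}{Theorem \ref*{thmmain}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{relatedwork}{Related work}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Inv}{\mathrm{Inv}}
\newcommand{\Equiv}{\mathrm{Equiv}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\sk}{\mathrm{sk}}
\newcommand{\sd}{\mathrm{sd}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\blank}{(-)}

\title{Univalence and completeness of Segal objects\\ without colimits}
\author{Claude}
\date{Autonomous unpublished manuscript}

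\begin{document}
\maketitle

\begin{abstract}
Stenzel showed that a Segal object in a right proper model category is univalent exactly when its Reedy fibrant replacement is complete. We extend this comparison to all fibration categories, hence to all tribes and all type theoretic fibration categories. The main step constructs Reedy fibrant replacements with strict degeneracies, up to any finite degree, by means of limits alone.

The restriction to finite degrees is optimal. We exhibit a univalent Segal object in a tribe, and a simplicial object in a type theoretic fibration category, which have no Reedy fibrant replacement in all degrees at once. Such a replacement does exist for Segal objects with truncated hom-types, and it always exists after a conservative extension of the ambient category.
\end{abstract}

\section{Introduction}

The objects of a Segal object $X$ can be identified in two ways: by paths in $X_0$, and by invertible arrows in $X_1$. There are also two ways to demand that these agree. The first, \emph{univalence}, asks that the degeneracy $X_0\to\Equiv(X)$ be a weak equivalence, where $\Equiv(X)$ is the object of biinvertible arrows, built from path objects as in type theory. The second, \emph{completeness}, goes back to Rezk \cite{rezk}. It applies to Reedy fibrant objects and concerns the strict limits $A\setminus X$ weighted by simplicial sets $A$. In a model category it says that $\blank\setminus X$ is a left Quillen functor on the Joyal model structure.

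Stenzel proved that $X$ is univalent if and only if its Reedy fibrant replacement is complete, provided that $X$ lives in a logical model category whose fibrant objects are cofibrant \cite[Theorem 4.6]{stenzel}. He noted that a right proper model category suffices \cite[Remark 4.8]{stenzel}. The natural setting for univalence, however, is a type theoretic fibration category, which need not have colimits. There the usual construction of a Reedy fibrant replacement is unavailable, since it uses latching objects and pushouts. Factoring the matching maps alone gives the identities between degeneracies only up to homotopy. This strictification problem is left unresolved in \cite[Remark 4.3]{stenzel}, and it is what confines the comparison to model categories.

In Section~\ref{secreedy} we solve the problem in every finite range of degrees. Let us say that a functor $\Delta_{\leq n}^{op}\to\C$ is a simplicial object of \emph{height} $n$.

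\begin{repfact}
Let $\C$ be a fibration category and $n<\infty$. Every map of simplicial objects of height $n$ with Reedy fibrant codomain factors as a levelwise weak equivalence followed by a Reedy fibration.
\end{repfact}

In particular every simplicial object $X$ has an \emph{$n$-replacement}, that is, a levelwise weak equivalence from $X_{\leq n}$ to a Reedy fibrant object of height $n$. As completeness can be expressed in height $2$, this leads in Section~\ref{seccompare} to a comparison with no further hypothesis on $\C$.

\begin{repmain}
Let $X$ be a Segal object in a fibration category. Then $X$ has an $n$-replacement for every finite $n$. For $2\leq n\leq\infty$ and any $n$-replacement $Y$ of $X$, the following are equivalent.
\begin{enumerate}
\item $X$ is univalent.
\item $Y$ is complete.
\item The functor $\blank\setminus Y$ takes weak categorical equivalences between finite simplicial sets of dimension at most $n$ to weak equivalences.
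\end{enumerate}
\end{repmain}

One would like to take $n=\infty$ always, so that Stenzel's theorem would hold word for word. Section~\ref{secinfty} shows that this is impossible: there is a tribe with a univalent Segal object that has no $\infty$-replacement. Dependent products do not solve the strictification problem either, as there is a type theoretic fibration category with a sufficiently fibrant simplicial object that has no $\infty$-replacement. On the positive side, $\infty$-replacements exist for Segal objects with truncated hom-types, and for all simplicial objects after passing to a reduced power of $\C$.

One case remains open. Our second counterexample is not a Segal object, and we do not know whether every Segal object in a type theoretic fibration category has an $\infty$-replacement in that category itself. Theorem~\ref{thmmain} does not depend on the answer.

\begin{relatedwork}
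The definitions of Segal object, univalence and completeness are those of \cite{stenzel}, and so is the idea of comparing a homotopy equalizer with a strict one, which underlies Lemma~\ref{lemcompare}. Condition 3 above is reduced to the case of spaces, where it is due to Joyal and Tierney \cite{jt}. Complete Segal objects in $(\infty,1)$-categories are studied by Rasekh \cite{rasekh}. Stenzel \cite{stenzel2} has since developed their externalization over arbitrary model categories, so the point of the present paper is the absence of colimits rather than that of right properness.

Reedy factorizations without colimits are well known for diagrams over inverse categories \cite{rb,shulman,ks}. Cherradi \cite{cherradi} treats generalized inverse categories by means of right Kan extensions. These shapes have no degeneracies. Capriotti and Kraus \cite{ck} avoid degeneracies by using semi-Segal types. Kraus and Sattler \cite{krs} encode them up to coherent homotopy, replacing $\Delta^{op}$ by an inverse category with marked arrows. In Theorem~\ref{thmfact} the shape is unchanged and all simplicial identities hold strictly.
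\end{relatedwork}

\section{Reedy fibrant replacement of simplicial objects}\label{secreedy}

\paragraph{The homotopy theory}
A \emph{fibration category} \cite{brown}, \cite[Definition 2.1]{ks} is a category with subcategories of fibrations and of weak equivalences, both containing all isomorphisms, subject to the following axioms. There is a terminal object and all maps to it are fibrations. Pullbacks of (acyclic) fibrations exist and are (acyclic) fibrations. Every map factors as a weak equivalence followed by a fibration. Weak equivalences satisfy 2-out-of-6.

A \emph{tribe} \cite{joyal}, \cite[Definition 2.10]{ks} has only a subcategory of fibrations, which contains the isomorphisms and the maps to a terminal object, and whose pullbacks exist and are fibrations. A map is \emph{anodyne} if it has the left lifting property against all fibrations. One requires that every map factor as an anodyne map followed by a fibration, and that anodyne maps be stable under pullback along fibrations. A \emph{type theoretic fibration category} \cite{shulman}, \cite[Definition 2.1]{stenzel} is a tribe in which dependent products of fibrations along fibrations exist and are fibrations. In the presence of such products the stability axiom is automatic.

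A tribe with its homotopy equivalences is a fibration category \cite[Theorem 2.17]{ks}, and so is the category of fibrant objects of any model category. From now on $\C$ is a fibration category, small relative to some universe. We freely use the gluing lemma, the stability of weak equivalences under pullback along fibrations, and the invariance and pasting properties of homotopy pullbacks; see \cite{brown,rb} and \cite[Section 2]{ks}.

\paragraph{Weighted limits}
Let $X$ have height $n\leq\infty$, and let $A$ be a finite simplicial set of dimension at most $n$. We write $A\setminus X$ for the presheaf $c\mapsto\mathrm{Hom}(A_{\leq n},\C(c,X))$ on $\C$, and also for a representing object if there is one. Thus $\Delta^k\setminus X=X_k$. The matching object $M_kX=\partial\Delta^k\setminus X$ is defined for $k\leq n+1$. We describe maps of such presheaves on elements, leaving the stage $c$ implicit.

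\begin{definition}
A map $Y\to B$ of simplicial objects of height $n$ is a \emph{Reedy fibration} if for all $k\leq n$ the map $Y_k\to M_kY\times_{M_kB}B_k$ has representable codomain and is a fibration. If $B=1$, then $Y$ is \emph{Reedy fibrant}. An \emph{$n$-replacement} of a simplicial object $X$ is a levelwise weak equivalence $X_{\leq n}\to Y$ with $Y$ Reedy fibrant.
\end{definition}

\begin{lemma}\label{lemweights}
Let $B$ be Reedy fibrant of height $n$, and let $A\subseteq A'$ be finite simplicial sets of dimension at most $n$.
\begin{enumerate}
\item If $Y\to B$ is a Reedy fibration, then $A'\setminus Y\to(A\setminus Y)\times_{A\setminus B}(A'\setminus B)$ is a fibration between objects of $\C$. Moreover $Y$ is Reedy fibrant, and Reedy fibrations between Reedy fibrant objects compose.
\item A levelwise weak equivalence $Y\to B$ with $Y$ Reedy fibrant induces a weak equivalence $A\setminus Y\to A\setminus B$.
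\end{enumerate}
\end{lemma}
\begin{proof}
The functor $\blank\setminus Y$ takes pushouts to pullbacks. Building $A'$ from $A$ one simplex at a time therefore writes the map in Part 1 as a composite of pullbacks of the fibrations $Y_k\to M_kY\times_{M_kB}B_k$. Applying this first to $B\to1$, and then to $Y\to B$ with $A=\emptyset$, shows that all presheaves involved are representable. For Reedy fibrations $Z\to Y\to B$, the map $M_kZ\times_{M_kY}Y_k\to M_kZ\times_{M_kB}B_k$ is a pullback of $Y_k\to M_kY\times_{M_kB}B_k$, which gives the remaining claims. Part 2 follows from the gluing lemma, by induction on the dimension and the number of simplices of $A$.
\end{proof}

\paragraph{The factorization}
In the following proof we do not try to define degeneracies on the lower degrees that have already been constructed. We enlarge those degrees, so that each simplex carries its own degeneracies as data. This changes their homotopy type, and a second use of the induction hypothesis restores it.

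\begin{theorem}\label{thmfact}
Let $\C$ be a fibration category and $n<\infty$. Every map $f\colon X\to B$ of simplicial objects of height $n$ with $B$ Reedy fibrant factors as a levelwise weak equivalence followed by a Reedy fibration.
\end{theorem}
\begin{proof}
For $n=0$ this is the factorization axiom. Let $n\geq1$. By induction, factor $f_{<n}$ as
\[X_{<n}\xrightarrow{\ j'\ }Y'\xrightarrow{\ b\ }B_{<n}.\]
Put $M'=M_nY'\times_{M_nB}B_n$. Factor the induced map $X_n\to M'$ as a weak equivalence $\iota\colon X_n\to E$ followed by a fibration $E\to M'$. Every $\theta\colon[n]\to[k]$ with $k<n$ gives a map
\[\partial_\theta\colon Y'_k\to M',\qquad y\mapsto\big(y\circ\theta|_{\partial\Delta^n},\ \theta^\ast b(y)\big).\]

\emph{Step 1: adjoining degeneracies as data.} For $k<n$ define
\[P_k=\big\{\big(y,(e_\theta)_{\theta\colon[n]\to[k]}\big)\ \big|\ y\in Y'_k,\ e_\theta\in E\text{ lies over }\partial_\theta(y)\big\}.\]
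This is a pullback of a finite power of $E\to M'$, so it is an object of $\C$. For $\alpha\colon[l]\to[k]$ with $l,k<n$ we have $\partial_\theta\alpha^\ast=\partial_{\alpha\theta}$. Hence the formula
\[\alpha^\ast(y,e)=\big(\alpha^\ast y,(e_{\alpha\theta})_{\theta\colon[n]\to[l]}\big)\]
makes $P$ a simplicial object of height $n-1$ over $Y'$.

For $A$ of dimension less than $n$, an element of $A\setminus P$ is an element $y\in A\setminus Y'$ together with, for every $n$-simplex $a$ of $A$, an element of $E$ over $(y\circ a|_{\partial\Delta^n},by(a))$. Indeed, both descriptions take colimits in $A$ to limits, and they agree on simplices. The $n$-simplices of $\partial\Delta^k$ are the non-surjective maps $[n]\to[k]$. So $P_k\to M_kP\times_{M_kY'}Y'_k$ is a pullback of the power of $E\to M'$ indexed by the surjections $[n]\to[k]$. Thus $P\to Y'$ is a Reedy fibration, and $P$ is Reedy fibrant.

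\emph{Step 2: restoring the homotopy type.} The formula $x\mapsto(j'x,(\iota\theta^\ast x)_\theta)$ defines a map $X_{<n}\to P$ over $Y'$. By the induction hypothesis it factors as a levelwise weak equivalence $j\colon X_{<n}\to Y''$ followed by a Reedy fibration $Y''\to P$. The composite $Y''\to Y'$ is a Reedy fibration, and a levelwise weak equivalence by 2-out-of-3. By Lemma~\ref{lemweights}, $M_nY''\to M_nY'$ is an acyclic fibration. So is its pullback $M''\to M'$, where $M''=M_nY''\times_{M_nB}B_n$.

\emph{Step 3: the top degree.} Put $Y_{<n}=Y''$ and $Y_n=M''\times_{M'}E$. For $\theta\colon[n]\to[k]$ with $k<n$ define
\[\theta^\ast\colon Y_k\to Y_n,\qquad y\mapsto(\partial''_\theta(y),e_\theta(y)).\]
Here $\partial''_\theta$ is defined for $Y''$ as $\partial_\theta$ was for $Y'$, and $e_\theta(y)$ is the $\theta$-component of the image of $y$ in $P_k$. Since $Y''\to P$ is simplicial, $\theta^\ast\alpha^\ast=(\alpha\theta)^\ast$.

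Recall that extending a simplicial \emph{set} from height $n-1$ to height $n$ amounts to factoring the canonical map from its $n$-th latching set to its $n$-th matching set, and likewise for morphisms \cite[Section 3]{rv}. The maps $\theta^\ast$ and the projection $Y_n\to M_nY''$ give such a factorization for $\C(c,Y'')$, naturally in $c$. By the Yoneda lemma $Y$ is a simplicial object of height $n$. The projection $Y_n\to B_n$ and the map
\[X_n\to Y_n,\qquad x\mapsto\big((j\circ x|_{\partial\Delta^n},fx),\iota x\big)\]
commute with the matching maps and with all $\theta^\ast$, the latter because $e_\theta(jx)=\iota\theta^\ast x$. We obtain a factorization $X\to Y\to B$ of $f$.

Finally, $Y_n\to M''$ is a pullback of $E\to M'$, hence a fibration. The map $Y_n\to E$ is a pullback of $M''\to M'$, hence a weak equivalence. So $X_n\to Y_n$ is a weak equivalence by 2-out-of-3.
\end{proof}

\begin{corollary}\label{corunique}
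Every simplicial object $X$ in $\C$ has an $n$-replacement for every finite $n$. For any two $n$-replacements $Y$ and $Y'$, the functors $\blank\setminus Y$ and $\blank\setminus Y'$ are connected by natural weak equivalences.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thmfact} to $X_{\leq n}\to1$ and to $X_{\leq n}\to Y\times Y'$, and use Lemma~\ref{lemweights}.2.
\end{proof}

\section{Comparison of univalence and completeness}\label{seccompare}

We recall the definitions of \cite[Sections 2 and 3]{stenzel}, which make sense in $\C$. A simplicial object $X$ is \emph{sufficiently fibrant} if $(d_1,d_0)\colon X_1\to X_0\times X_0$ and $\xi_2\colon X_2\to X_1\times_{X_0}X_1$ are fibrations. It is a \emph{Segal object} if in addition all Segal maps $\xi_k\colon X_k\to\Sp_k\setminus X$ are weak equivalences, where $\Sp_k\subseteq\Delta^k$ is the spine.

Let $X$ be sufficiently fibrant. For $i=1,2$ the first and last vertex give a fibration $X_i\to X_0\times X_0$. Let $\Omega_i\to X_0$ be its pullback along the diagonal. Choose a path object $\Omega_1\to P\to\Omega_1\times_{X_0}\Omega_1$, and let $\Inv(X)$ be the pullback of $P$ along
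\[(d_1,s_0d_1d_1)\colon\Omega_2\to\Omega_1\times_{X_0}\Omega_1.\]
The outer faces give two fibrations $d_2,d_0\colon\Inv(X)\to X_1$, and $\Equiv(X)$ is their pullback. Degenerate triangles and constant paths define a map $X_0\to\Equiv(X)$. We call $X$ \emph{univalent} if this map is a weak equivalence. In a type theoretic fibration category this agrees with the syntactic notion \cite[Proposition 2.13]{stenzel}.

Let $L$ be $\Delta^2$ with its long edge collapsed to a point. Let $K=L\sqcup_{\Delta^1}L$ be obtained by gluing the edge $d_2$ of one copy to the edge $d_0$ of the other. A Reedy fibrant object $Y$ of height at least $2$ is \emph{complete} if the fibration $K\setminus Y\to Y_0$ given by a vertex of $K$ is acyclic. For a Reedy fibrant Segal object $Y$ in any model category $\mathbb{M}$, this holds if and only if
\begin{equation}\label{eqquillen}
\blank\setminus Y\colon(\mathbf{sSet},\mathrm{Joyal})\to\mathbb{M}^{op}\quad\text{is left Quillen}
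\end{equation}
\cite[Proposition 3.2, Corollary 3.6]{stenzel}.

\begin{lemma}\label{lemcompare}
Let $X$ be sufficiently fibrant and let $j\colon X_{\leq2}\to Y$ be a $2$-replacement. Then $X$ is univalent if and only if $Y$ is complete.
\end{lemma}
\begin{proof}
Let $Q$ be the pullback of the second endpoint map $P\to\Omega_1$ along $s_0\colon X_0\to\Omega_1$. Then $Q\to X_0$ is an acyclic fibration, and constant paths give a section of it. The first endpoint map $Q\to\Omega_1$ is a pullback of $P\to\Omega_1\times_{X_0}\Omega_1$. So $X_0\to Q\to\Omega_1$ factors $s_0$ as a weak equivalence followed by a fibration, and $\Inv(X)=\Omega_2\times_{\Omega_1}Q$. Consider the diagram
\[\begin{array}{ccccccc}
\Inv(X)&\to&\Omega_2&\to&X_2&\to&Y_2\\
\downarrow&&\downarrow&&\downarrow&&\downarrow\\
Q&\to&\Omega_1&\to&X_1&\to&Y_1
\end{array}\]
in which the last three vertical maps are $d_1$. The left square is a pullback along a fibration. The middle one is a homotopy pullback by pasting, since both $\Omega_i$ are homotopy pullbacks along the diagonal. The horizontal maps of the right one are weak equivalences. Hence the outer rectangle is a homotopy pullback.

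The map $d_1\colon Y_2\to Y_1$ is a fibration. For an object $R$ over $Y_1$ let $I(R)=Y_2\times_{Y_1}R$ be its pullback. We get weak equivalences
\[\Inv(X)\longrightarrow I(Q)\longleftarrow I(X_0)\longrightarrow I(Y_0)=L\setminus Y.\]
They commute with the projections to $Y_2$, and with the maps from $X_0$ given by degenerate triangles. They therefore connect the two squares
\[\begin{array}{ccc}
X_0&\to&\Inv(X)\\
\downarrow&&\downarrow{\scriptstyle d_0}\\
\Inv(X)&\xrightarrow{d_2}&X_1
\end{array}
\qquad\text{and}\qquad
\begin{array}{ccc}
X_0&\to&L\setminus Y\\
\downarrow&&\downarrow{\scriptstyle d_0}\\
L\setminus Y&\xrightarrow{d_2}&Y_1
\end{array}\]
by a zigzag of weak equivalences of squares. In both squares $d_0$ and $d_2$ are fibrations. So the first is a homotopy pullback if and only if $X$ is univalent, and the second is one if and only if $X_0\to Y_0\to K\setminus Y$ is a weak equivalence. As $Y_0\to K\setminus Y$ is a section of $K\setminus Y\to Y_0$, the latter condition is completeness.
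\end{proof}

To pass from $K$ to arbitrary weights we use mapping spaces. For $c\in\C$ let $\Map_c$ be the functor from $\C$ to Kan complexes obtained by applying $\mathrm{Ex}^\infty$ to the mapping spaces out of $c$ in the hammock localization. We need two known facts. First, $\Map_c$ preserves weak equivalences and homotopy pullbacks, and $\Map_c(1)$ is contractible, because the $\infty$-categorical localization functor of $\C$ is left exact \cite[Proposition 7.5.6]{cisinski}. Second, the $\Map_c$ jointly reflect weak equivalences, because under 2-out-of-6 every map that is invertible in $\mathrm{Ho}(\C)$ is a weak equivalence \cite[Theorem 7.2.7]{rb}.

\begin{lemma}\label{lemmaps}
Let $Y$ be an $n$-replacement of $X$ with $n$ finite, and let $Z$ be a Reedy fibrant replacement of the simplicial space $\Map_c(X)$. On finite simplicial sets of dimension at most $n$, the functors $\Map_c(\blank\setminus Y)$ and $\blank\setminus Z$ are connected by natural weak equivalences.
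\end{lemma}
\begin{proof}
Choose a levelwise weak equivalence $\Map_c(Y)\to Z'$ to a Reedy fibrant object of height $n$ in Kan complexes. The natural map $\Map_c(A\setminus Y)\to A\setminus Z'$ is a weak equivalence if $A$ is empty or a simplex. Both sides take the attachment of a simplex to a homotopy pullback. So it is a weak equivalence for all $A$, by induction on the dimension and the number of simplices. Now apply Corollary~\ref{corunique} to the $n$-replacements $Z'$ and $Z_{\leq n}$ of $\Map_c(X)$.
\end{proof}

\begin{theorem}\label{thmmain}
Let $X$ be a Segal object in a fibration category. Then $X$ has an $n$-replacement for every finite $n$. For $2\leq n\leq\infty$ and any $n$-replacement $Y$ of $X$, the following are equivalent.
\begin{enumerate}
\item $X$ is univalent.
\item $Y$ is complete.
\item The functor $\blank\setminus Y$ takes weak categorical equivalences between finite simplicial sets of dimension at most $n$ to weak equivalences.
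\end{enumerate}
\end{theorem}
\begin{proof}
Existence is Corollary~\ref{corunique}, and 1 is equivalent to 2 by Lemma~\ref{lemcompare}. The inclusion $\Delta^0\to K$ lifts against all Joyal fibrations between quasi-categories \cite[Lemma 3.5]{stenzel}, so it is a weak categorical equivalence. Hence 3 implies 2.

Assume 2, and let $w$ be a weak categorical equivalence as in 3. Restricting $Y$, we may suppose that $n$ is finite. Fix $c$ and let $Z$ be as in Lemma~\ref{lemmaps}. By the gluing lemma, the Segal maps of any $k$-replacement of $X$ are weak equivalences. Lemma~\ref{lemmaps}, applied to these replacements and to $\Sp_k\subseteq\Delta^k$, shows that $Z$ is a Segal space. Applied to $Y$ and to $\Delta^0\to K$, it shows that $Z$ is complete. By (\ref{eqquillen}), and since all simplicial sets are cofibrant, $w\setminus Z$ is a weak equivalence. So $\Map_c(w\setminus Y)$ is a weak equivalence for every $c$, and hence so is $w\setminus Y$.
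\end{proof}

\begin{corollary}
\leavevmode
\begin{enumerate}
\item Let $p$ be a fibration in any type theoretic fibration category and $2\leq n<\infty$. Its nerve $N(p)$ has an $n$-replacement, and $p$ is univalent if and only if one, equivalently every, $n$-replacement of $N(p)$ is complete.
\item A Segal object among the fibrant objects of any model category is univalent if and only if its Reedy fibrant replacement satisfies (\ref{eqquillen}).
\end{enumerate}
\end{corollary}
\begin{proof}
Both are instances of Theorem~\ref{thmmain}. For Part 1 we use that $N(p)$ is a Segal object which is univalent exactly when $p$ is \cite[Lemma 2.12]{stenzel}.
\end{proof}

\section{Replacements of infinite height}\label{secinfty}

The proof of Theorem~\ref{thmfact} alters all lower degrees at each step, so it does not converge as $n$ grows. The following theorem describes what happens for $n=\infty$. Its four parts are proved in the four subsections below.

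\begin{theorem}\label{thminfty}
\leavevmode
\begin{enumerate}
\item A Segal object $X$ in a fibration category has an $\infty$-replacement if $X_1\to X_0\times X_0$ is $d$-truncated for some finite $d$.
\item Every fibration category $\C$ has a faithful exact functor $\delta\colon\C\to\C^\ast$ that reflects weak equivalences, such that $\delta X$ has an $\infty$-replacement for every simplicial object $X$ in $\C$. A Segal object $X$ is univalent if and only if this replacement is complete. If $\C$ is a tribe or a type theoretic fibration category, then so is $\C^\ast$, and $\delta$ preserves this structure.
\item There is a tribe with a univalent Segal object that has no $\infty$-replacement.
\item There is a type theoretic fibration category with a sufficiently fibrant simplicial object that has no $\infty$-replacement.
\end{enumerate}
\end{theorem}

As in \cite{stenzel}, a replacement is a map out of $X$. Parts 3 and 4 make no claim about zigzags.

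\subsection{Truncated Segal objects}

A map $f$ is \emph{$d$-truncated} if its $(d+2)$-fold homotopy diagonal is a weak equivalence. Equivalently, all $\Map_c(f)$ have $d$-truncated homotopy fibres.

\begin{lemma}\label{lemhorn}
Let $Y$ be Reedy fibrant of height at least $k\geq2$, and suppose that $\xi_l$ is a weak equivalence for $l<k$. Then $\Lambda^k_1\setminus Y\to\Sp_k\setminus Y$ is a weak equivalence.
\end{lemma}
\begin{proof}
This is the usual comparison of spines and inner horns. Call an inclusion \emph{inverted} if $\blank\setminus Y$ takes it to an acyclic fibration. Inverted inclusions are stable under pushout and satisfy 2-out-of-3. For $\{0,k\}\subseteq\Theta\subsetneq[k]$ let $\Lambda^\Theta$ be the union of the faces $\partial_i\Delta^k$ with $i\in\Theta$. We show by induction on $k$ and $|\Theta|$ that $\Sp_k\subseteq\Lambda^\Theta$ is inverted. For $k=2$ it is an equality, so let $k\geq3$.

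The inclusion $\Sp_k\subseteq\Sp_k\cup\partial_k\Delta^k$ is a pushout of $\Sp_{k-1}\subseteq\Delta^{k-1}$. The further inclusion into $\Lambda^{\{0,k\}}$ is a pushout of $\Sp_{k-1}\cup\partial_{k-1}\Delta^{k-1}\subseteq\Delta^{k-1}$, which is inverted by the same observation for $k-1$ and 2-out-of-3. If $i\notin\Theta$ and $\Theta\cup\{i\}\neq[k]$, then $\Lambda^\Theta\subseteq\Lambda^{\Theta\cup\{i\}}$ is a pushout of some $\Lambda^{\Theta'}\subseteq\Delta^{k-1}$ with $\{0,k-1\}\subseteq\Theta'\subsetneq[k-1]$. This is inverted by induction and 2-out-of-3.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thminfty}.1]
We may assume $d\geq-1$. Let $n=d+3$, let $Y$ be an $n$-replacement of $X$, and write $\mu_k$ for its matching maps. Then $\mu_1$ is $d$-truncated. For $2\leq k\leq n$ the composite
\begin{equation}\label{eqhorn}
Y_k\xrightarrow{\ \mu_k\ }M_kY\longrightarrow\Lambda^k_1\setminus Y
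\end{equation}
is a weak equivalence by Lemma~\ref{lemhorn}, and its second map is a pullback of $\mu_{k-1}$. A homotopy section of an $r$-truncated map of spaces is $(r-1)$-truncated for $r\geq-1$. So $\mu_k$ is $(d+1-k)$-truncated, and $\mu_n$ is a weak equivalence.

Extend $Y$ to all degrees by $Y_k=\sk_n\Delta^k\setminus Y$. The matching maps above degree $n$ are isomorphisms. So the extension is Reedy fibrant, and the map from $X_{\leq n}$ extends to $X\to Y$. For $k>n$ both maps in (\ref{eqhorn}) are weak equivalences. By induction and Lemma~\ref{lemhorn}, all Segal maps of $Y$ are weak equivalences. Since $X\to Y$ is a weak equivalence in degrees $0$ and $1$, it is one in all degrees.
\end{proof}

\subsection{Reduced powers}

We use the classical filter quotient construction; see \cite{rasekhfilter} for its use in higher category theory.

\begin{proof}[Proof of Theorem~\ref{thminfty}.2]
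The objects of $\C^\ast$ are the sequences $(A^i)_{i\in\mathbb{N}}$ in $\C$, and its morphisms are germs:
\[\C^\ast(A,B)=\operatorname*{colim}_{r}\prod_{i\geq r}\C(A^i,B^i).\]
A germ is a fibration or a weak equivalence if almost all its terms are. Any finite commutative diagram of germs is represented by commutative diagrams in $\C$ for almost all $i$. So pullbacks along fibrations, factorizations, lifts and dependent products can be chosen termwise for large $i$, and their universal properties pass to germs. Thus $\C^\ast$ is a fibration category. If $\C$ is a tribe, a germ is anodyne exactly when almost all its terms are: such germs lift against fibrations, and every anodyne germ is a retract of one. Hence $\C^\ast$ is a tribe, and its homotopy equivalences are its weak equivalences. The functor $\delta$ that forms constant sequences preserves all this structure, is faithful, and reflects weak equivalences.

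Given $X$, choose an $i$-replacement $Y^i$ for every $i$. Let $Y_k$ be the sequence with terms $Y^i_k$ for $i\geq k$ and $1$ for $i<k$. Each simplicial operator is defined for almost all $i$, and each simplicial identity holds for almost all $i$. The same is true of the maps $X_k\to Y_k^i$ and of the matching conditions. So $Y$ is an $\infty$-replacement of $\delta X$. Finally, $\delta$ preserves and reflects univalence, and Theorem~\ref{thmmain} applies in $\C^\ast$.
\end{proof}

\subsection{A univalent Segal object without replacement}

We construct a tribe of sequences whose terms eventually have a rigid supply of vertices. In a replacement, this rigidity in degrees $\leq3$ would kill a homology class of large degree.

\paragraph{Simplicial presheaves}
We work with presheaves on a skeleton of the category of finite sets, including $\emptyset$, with Yoneda embedding $y$. They are also regarded as discrete simplicial presheaves. A presheaf is \emph{free} if it is a coproduct of representables. Free presheaves are projective, and they are closed under summands and finite limits. For $V=\coprod_{\varphi\in F}yS_\varphi$, the map $V(1)\to V(\emptyset)$ is the projection $\coprod_\varphi S_\varphi\to F$. Therefore
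\begin{equation}\label{eqff}
V\mapsto\big(V(1)\to V(\emptyset)\big)\quad\text{is fully faithful on free presheaves.}
\end{equation}

Write $vZ$ for the presheaf of vertices of a simplicial presheaf $Z$. Let $\mathcal{A}$ be the class of monomorphisms $C\to C'$ that are pointwise weak equivalences and satisfy $vC'=vC\sqcup P$ with $P$ free. A \emph{fibration} is a map with the right lifting property against $\mathcal{A}$. Fibrations are pointwise Kan fibrations. They include the fibrations of the injective model structure \cite{heller}, whose cofibrations are the monomorphisms and whose weak equivalences are pointwise. This choice is in the spirit of Jardine's intermediate model structures \cite{jardine}.

Given $N$ and a map $t\colon V\to vN$, define $N[V]$ by $N[V]_k=N_k\times_{(vN)^{k+1}}V^{k+1}$. A map $C\to N[V]$ is a map $C\to N$ together with a lift of $vC\to vN$ to $V$.

\begin{lemma}\label{lemvertices}
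Let $N\to B$ be a fibration with $B$ fibrant. Suppose that for every $U$, the image of $t$ meets every component of every fibre of $N(U)\to B(U)$. Then $N[V]\to B$ is a fibration and $N[V]\to N$ is a pointwise weak equivalence.
\end{lemma}
\begin{proof}
Consider a lifting problem against $C\to C'$ in $\mathcal{A}$, with $vC'=vC\sqcup P$, and choose a solution $\ell\colon C'\to N$. For each generator $x$ of $P$ choose an edge, within a fibre, from $\ell(x)$ to some $t(u_x)$. Together with the constant homotopy on $C$, these edges form a homotopy on $C\sqcup P$ over $B$. The inclusion
\[C'\times\{0\}\cup(C\sqcup P)\times\Delta^1\subseteq C'\times\Delta^1\]
is a pointwise weak equivalence and is bijective on vertices, so it lies in $\mathcal{A}$. Hence $\ell$ can be deformed, under $C$ and over $B$, to a map sending each $x$ to $t(u_x)$. With the $u_x$ this map defines a solution $C'\to N[V]$.

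Each $N[V](U)\to N(U)$ is now a map of Kan complexes that is surjective on components and lifts against $\partial\Delta^k\subseteq\Delta^k$ for $k\geq1$. So it is a weak equivalence.
\end{proof}

Let $\mathcal{T}$ be the full subcategory of fibrant $Z$ with $vZ$ free. It is closed under pullbacks along fibrations. Given $f\colon Z\to B$ in $\mathcal{T}$, factor it as an injective acyclic cofibration $Z\to N$ followed by an injective fibration. Choose a free $P$ and a map $P\to vN$ such that $V=vZ\sqcup P$ satisfies the hypothesis of Lemma~\ref{lemvertices}; any surjection will do. Then
\begin{equation}\label{eqfact}
Z\longrightarrow N[V]\longrightarrow B
\end{equation}
is a factorization in $\mathcal{T}$ into a map in $\mathcal{A}$ and a fibration.

\begin{definition}
Let $j\geq1$. An object $Z\in\mathcal{T}$ is \emph{$j$-regular} if the presheaf $\pi_0Z$ is representable and, for every $U$, the map $vZ(U)\to vZ(\emptyset)\times\pi_0Z(U)$ is bijective and all components of $Z(U)$ are $j$-connected. Let $\mathbb{T}$ be the full subcategory of $\prod_{m\geq1}\mathcal{T}$ on those sequences $(Z^m)$ such that, for each $j$, almost all $Z^m$ are $j$-regular. Its fibrations are the termwise fibrations.
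\end{definition}

\begin{lemma}\label{lemtribe}
The category $\mathbb{T}$ is a tribe. Its homotopy equivalences are the maps $f$ such that all $f^m(U)$ are weak equivalences.
\end{lemma}
\begin{proof}
The terminal object is $j$-regular for all $j$. Consider a pullback $Z\times_BE$ of $j$-regular objects along a fibration, with $j\geq2$. Since the components of $B(U)$ are simply connected, $\pi_0$ preserves this pullback, and the components of the pullback are $(j-1)$-connected. So it is $(j-1)$-regular. Thus $\mathbb{T}$ has pullbacks along fibrations.

Next let $f\colon Z\to B$ be a map of $1$-regular objects. Write $\pi_0Z=\pi_0N=yS$ and $vB=F\times\pi_0B$, where $F=vB(\emptyset)$. For each $b\in F$ choose a vertex of $N(S)$ that lies in the component $\mathrm{id}_S$ and over the vertex $(b,\pi_0f(\mathrm{id}_S))$. This is possible because a Kan fibration maps components onto components. We get a map $P=F\times yS\to vN$, which sends $(b,g)$ to a vertex in the component $g$ over $(b,\pi_0f(g))$. As the components of $B(U)$ are simply connected, a component of $N(U)$ contains at most one component of each fibre. So $P$ can be used in (\ref{eqfact}). Then $V=(vZ(\emptyset)\sqcup F)\times yS$, and $N[V]$ is $j$-regular whenever $Z$ is. Hence every map in $\mathbb{T}$ factors as a termwise $\mathcal{A}$-map followed by a fibration.

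Within $\mathcal{T}$ the class $\mathcal{A}$ is closed under retracts and under pullback along fibrations. This follows from right properness of simplicial sets and from the fact that summands of free presheaves are free. By the retract argument, the anodyne maps of $\mathbb{T}$ are the termwise $\mathcal{A}$-maps, and $\mathbb{T}$ is a tribe.

Path objects evaluate to path objects of Kan complexes, so homotopy equivalences evaluate to weak equivalences. Conversely, let $f\colon Z\to B$ be a fibration in $\mathcal{T}$ that is a pointwise weak equivalence, and form (\ref{eqfact}) with $V\to vN$ surjective. The injective fibration $N\to B$ is acyclic, so it has a section. This section lifts to $N[V]$ since $vB$ is projective. Lifting $Z\to N[V]$ against $f$ gives a map $N[V]\to Z$ over $B$. So $f$ has a section. By factorization, every map in $\mathbb{T}$ that evaluates to weak equivalences has a right homotopy inverse. That inverse is again such a map, so both are homotopy equivalences.
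\end{proof}

\paragraph{The Segal object}
Let $T$ be the nerve of the category $\bullet\rightrightarrows\bullet$. It is a finite one-dimensional simplicial set whose realization is a circle. Let $B\Z$ be the nerve of the group $\Z$, and let $W$ be the simplicial presheaf
\[W(U)=B\Z\times T^U,\qquad\text{so that}\quad W_n=\Z^n\times yT_n.\]
For $m\geq1$ let $A$ be an injectively fibrant replacement of $W/\sk_mW$. Each $A(U)$ is $m$-connected. By the exact sequence of the pair $(W(U),\sk_mW(U))$,
\begin{equation}\label{eqinj}
H_{m+1}(W(U))\to H_{m+1}(A(U))\quad\text{is injective.}
\end{equation}
Put $\bar X_n=yT_n\times A^{\Delta^n}$. The projection and the map $W\to A$ give maps $W_n\to yT_n\times A_n=v\bar X_n$, natural in $[n]$. Define
\[X^m_n=\bar X_n[W_n].\]
By Lemma~\ref{lemvertices} with $B=1$, the object $X^m_n$ lies in $\mathcal{T}$ and $X^m_n\to\bar X_n$ is a pointwise weak equivalence. So $\pi_0X_n^m=yT_n$, and $X^m_n$ is $m$-regular. Hence $X=(X^m)_m$ is a simplicial object in $\mathbb{T}$.

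\begin{lemma}
The object $X$ is a univalent Segal object.
\end{lemma}
\begin{proof}
Fix $m$. The map $\bar X_1\to\bar X_0\times\bar X_0$ is an injective fibration. If $N$ is its pullback to $X^m_0\times X^m_0$, then $X^m_1=N[W_1]$. The fibre of $N(U)$ over a pair of vertices $t_0,t_1$ of $T^U$ is a disjoint union of path spaces of $A(U)$, one for each edge $t\colon t_0\to t_1$. Each of them is connected and contains the image of $(0,t)\in W_1(U)$. By Lemma~\ref{lemvertices}, $X_1^m\to X_0^m\times X_0^m$ is a fibration.

The Segal map $\bar X_n\to\Sp_n\setminus\bar X$ is an acyclic injective fibration. Since each $W(U)$ is a nerve, $\Sp_n\setminus X^m=(\Sp_n\setminus\bar X)[W_n]$. If $N$ is the pullback of $\bar X_n$ to this object, then again $X^m_n=N[W_n]$. The fibre over $w\in W_n(U)$ is contractible and contains the image of $w$. So the Segal maps of $X^m$ are fibrations and pointwise weak equivalences.

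By Lemma~\ref{lemtribe}, the evaluations at the pairs $(m,U)$ are exact functors to Kan complexes that jointly reflect weak equivalences. So it remains to show that each $X^m(U)$ is univalent. Now $\bar X(U)$ is a replacement of $X^m(U)$. Since $T^U$ is the nerve of a category whose only isomorphisms are identities, $K\setminus\bar X(U)=T_0^U\times A(U)^K$. As $K$ is weakly contractible, $\bar X(U)$ is complete, and Lemma~\ref{lemcompare} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thminfty}.3]
Suppose that $X\to Y$ is an $\infty$-replacement in $\mathbb{T}$. Choose $m$ such that $Y^m_0,\dots,Y^m_3$ are $1$-regular, and drop $m$ from the notation. Let $F$ be the simplicial set $[n]\mapsto vY_n(\emptyset)$. It receives a map from $vX(\emptyset)=B\Z$. Regularity gives natural isomorphisms
\begin{equation}\label{eqprod}
vY_n\cong F_n\times yT_n\qquad(n\leq3),
\end{equation}
under which $vX_n\to vY_n$ is the product of $\Z^n\to F_n$ with the identity.

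Let $\Sigma=\Delta^1/\partial\Delta^1$, and let $\Sigma\to B\Z$ be the weak equivalence given by $1\in\Z$. Embed $\Sigma$ as the long edge in the contractible simplicial set $D=\Delta^2/\Lambda^2_1$. The Kan complexes $Y_0(\emptyset)$, $Y_1(\emptyset)$ and $Y_2(\emptyset)$ are $1$-connected, since a representable presheaf has exactly one element at $\emptyset$. The matching object $M_2Y(\emptyset)$ is the homotopy pullback of $Y_1(\emptyset)^3$ and $Y_0(\emptyset)^3$ over $Y_0(\emptyset)^6$, so it is connected. Hence the Kan fibration $Y_2(\emptyset)\to M_2Y(\emptyset)$ is surjective on vertices. It follows that $\Sigma\to B\Z\to F$ extends to $D$.

By (\ref{eqprod}) we obtain maps $D_n\times yT_n\to vY_n$, natural in $[n]$ for $n\leq3$. All the presheaves $vY_n$ are free. Under (\ref{eqff}), the simplicial object $D\times yT$ corresponds to the projection $D\times T\to D$, and both of these simplicial sets have dimension at most $3$. So our maps extend uniquely to a simplicial map $D\times yT\to vY$ in all degrees. By the same uniqueness, its restriction to $\Sigma\times yT$ is the composite through $W=vX$.

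Now evaluate at a set $U$ with $m$ elements. The composite
\[\Sigma\times T^U\longrightarrow W(U)\longrightarrow\diag X(U)\longrightarrow\diag Y(U)\]
factors through $D\times T^U$, which has the homotopy type of an $m$-torus. So it vanishes on $H_{m+1}$. Its first and last maps are weak equivalences, so $W(U)\to\diag X(U)$ vanishes on $H_{m+1}(W(U))\cong\Z$. But $W(U)\to A(U)$ factors as
\[W(U)\longrightarrow\diag X(U)\longrightarrow\diag\big(A(U)^{\Delta^\bullet}\big)\longrightarrow A(U),\]
where the last map restricts along the diagonals $\Delta^n\to\Delta^n\times\Delta^n$. This contradicts (\ref{eqinj}).
\end{proof}

\subsection{A counterexample with dependent products}

The second example follows the same plan in an additive setting. Its dependent products are given by a variant of the Dialectica formula; compare \cite{glehn,lv}.

\paragraph{Families of chain complexes}
Let $\mathcal{E}$ be the topos whose objects are maps of sets. Let $\mathcal{S}$ be the category of pairs $(Z,M)$, where $Z\in\mathcal{E}$ and $M$ is an unbounded chain complex of abelian group objects in $\mathcal{E}/Z$. A morphism $(Z',M')\to(Z,M)$ is a map $f\colon Z'\to Z$ of bases together with a chain map $\varphi\colon M'\to f^\ast M$. It is a \emph{fibration} if $\varphi$ is a split epimorphism in each degree. We often suppress pullback functors. The pullback of such a fibration along $(\Gamma,G)\to(Z,M)$ is $(\Gamma\times_ZZ',G\times_MM')$, and the terminal object is $(1,0)$.

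Call a complex contractible if its identity is chain homotopic to zero. Chain maps out of a contractible complex lift along degreewise split epimorphisms. Any morphism factors as
\begin{equation}\label{eqfact2}
(Z',M')\to(Z',M'\oplus N)\to(Z,M),
\end{equation}
where $N\to f^\ast M$ is a degreewise split epimorphism from a contractible complex. One may take $N=f^\ast M$ if this is contractible, and the shifted cone of its identity otherwise. The first map is anodyne and the second is a fibration.

Write $zM\to Z$ for the object of $0$-cycles. Call $(Z,M)$, or $M$, \emph{flabby} if $M$ is contractible and $zM\to Z$ has the right lifting property against all monomorphisms of $\mathcal{E}$. Flabby complexes are closed under finite sums, summands and pullback. They are also closed under the right adjoints $f_\ast$, since these are additive and $f^\ast$ preserves monomorphisms. For a fibration with flabby codomain, $\varphi$ has a section, so $M'\cong f^\ast M\oplus\ker\varphi$. Hence its domain is flabby if and only if its kernel is.

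Let $\mathbb{S}$ be the full subcategory of $\prod_{m\geq1}\mathcal{S}$ on the sequences with almost all terms flabby, equipped with the termwise fibrations.

\begin{lemma}
The category $\mathbb{S}$ is a type theoretic fibration category. Each term of a homotopy equivalence consists of an isomorphism of bases and a chain homotopy equivalence.
\end{lemma}
\begin{proof}
By the remarks above, pullbacks along fibrations and the factorization (\ref{eqfact2}) preserve flabbiness. It remains to construct dependent products in $\mathcal{S}$ which do so too. Consider fibrations
\[(Z'',M'')\xrightarrow{(g,\psi)}(Z',M')\xrightarrow{(f,\varphi)}(Z,M).\]
Let $S\in\mathcal{E}/Z''$ be the object of chain maps $\kappa\colon\ker\varphi\to M''$ such that $\psi\kappa$ is the inclusion. Over $S$ let $Q$ be the cokernel of the universal $\kappa$. Then $Q\to M$ is a degreewise split epimorphism with kernel $\ker\psi$, and $M''\cong M'\times_MQ$ by the five lemma. For a complex $G$ over $M$, the quotient of $G\times_MM'$ by $\ker\varphi$ is $G$. Therefore the chain maps $G\times_MM'\to M''$ over $M'$ that restrict to $\kappa$ correspond bijectively to the chain maps $G\to Q$ over $M$. This remains true after any base change.

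Let $\Pi\to Z$ be the dependent product of $S\to Z'$ along $f$. Let $e\colon\Pi\times_ZZ'\to S$ be the evaluation and $p\colon\Pi\times_ZZ'\to\Pi$ the projection. By the preceding bijection, adjunction and base change in $\mathcal{E}$, the object
\[\big(\Pi,\ M\times_{p_\ast p^\ast M}p_\ast e^\ast Q\big)\]
has the universal property of the dependent product with respect to all objects over $(Z,M)$. Its map to $(Z,M)$ is a fibration with kernel $p_\ast e^\ast\ker\psi$. So it is flabby if the three given objects are.

For the last claim, use (\ref{eqfact2}) to form path objects. Homotopic maps then agree on bases, and their difference factors through a contractible complex.
\end{proof}

\paragraph{The simplicial object}
We regard a set as an object of $\mathcal{E}$ by way of its identity map. Let $T_n\in\mathcal{E}$ now be the map $\Delta([n],[1])\to1$. An abelian group object over $T_n$ is an abelian group $E_\ast$ with homomorphisms $E_t\to E_\ast$, one for each $t\colon[n]\to[1]$.

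Fix $m$. Let $E_{n,\ast}$ be the free abelian group on the maps $\theta\colon[n]\to[m]$ in $\Delta$. Let $E_{n,t}$ be the subgroup generated by those $\theta$ through which $t$ factors. This defines a group object $E_n$ over $T_n$, and the sum of coefficients is a map $\varepsilon\colon E_n\to\Z$ to the constant group object. Let $R$ be the reduced free simplicial abelian group on $S^3=\Delta^3/\partial\Delta^3$. Put
\[X^m_n=\big(T_n,\ (\ker\varepsilon\to E_n\xrightarrow{\varepsilon}\Z)\otimes R_n\big),\]
with $\Z$ in degree $0$. Precomposition of $t$ and $\theta$ makes this simplicial in $n$.

For $n\leq m$ there is an injective $\theta$, and every $t$ factors through it. So $\varepsilon$ splits and the complex is contractible. Its $0$-cycles form the constant object $R_n$, and nonempty constant objects are injective in $\mathcal{E}$. Hence $X^m_n$ is flabby for $n\leq m$, and $X=(X^m)_m$ is a simplicial object in $\mathbb{S}$. It is sufficiently fibrant because $R_n=0$ for $n\leq2$.

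\begin{proof}[Proof of Theorem~\ref{thminfty}.4]
Suppose that $X\to Y$ is an $\infty$-replacement in $\mathbb{S}$. Choose $m$ such that $Y^m_k$ and $M_kY^m$ are flabby for $k\leq5$, and drop $m$ from the notation. We identify the base of $Y_n$ with $T_n$. The canonical map $S^3\to R$ gives a map $S^3\times T\to zX\to zY$ of simplicial objects of $\mathcal{E}$ over $T$.

Embed $S^3$ as the remaining face in the contractible simplicial set $D=\Delta^4/\Lambda^4_0$. For $k\leq5$ the fibration $Y_k\to M_kY$ splits and has flabby kernel. So $zY_k\to M_k(zY)\times_{M_kT}T_k$ has the right lifting property against monomorphisms. The relative latching maps of $S^3\times T\to D\times T$ are monomorphisms. We can therefore extend our map, degree by degree, to $D\times T\to zY$ over $T$ in degrees $\leq5$. Now $D\times T$ is the projection $D\times\Delta^1\to D$ of simplicial sets of dimension at most $5$. Hence the map extends uniquely to all degrees, still under $S^3\times T$ and over $T$.

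For a surjection $\sigma\colon[l]\to[m+1]$, pull the complex of $Y_l$ back along $\sigma^\ast\colon T_{m+1}\to T_l$, take global sections, and let $h_\sigma(Y)$ be the $0$-th homology group. Then $h_\sigma(Y)\cong h_\sigma(X)$. A global section of the pullback of $E_l$ is a linear combination of maps $\theta\colon[l]\to[m]$ through which $t\sigma$ factors for every $t\colon[m+1]\to[1]$. Such a $\theta$ would take at least $m+2$ values, so there is none. Thus $h_\sigma(X)=R_l$.

Each $x\in D_l$ gives a map $T_l\to zY_l$ over $T_l$, and hence a class in $h_\sigma(Y)$. We obtain maps $r_\sigma\colon D_l\to R_l$ that extend $S^3_l\to R_l$. They satisfy $\alpha^\ast r_\sigma=r_{\sigma\alpha}\alpha^\ast$ whenever $\sigma\alpha$ is surjective.

Let $\sd$ be the $(m+2)$-fold edgewise subdivision, which is precomposition with the functor $[a]\mapsto[a]\star\dots\star[a]$ that joins $m+2$ copies of $[a]$. It preserves geometric realizations up to natural homeomorphism \cite[Lemma 1.1]{bhm}. Take for $\sigma$ the maps that collapse the $i$-th copy of $[a]$ to $i$. Then the $r_\sigma$ form a simplicial map $\sd D\to\sd R$ which extends $\sd S^3\to\sd R$. So $|S^3|\to|R|$ is null-homotopic. But it induces the Hurewicz isomorphism $\Z\to\Z$ on $\pi_3$, a contradiction.
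\end{proof}

\end{document}
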